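# A short deterministic proof of the Malyshev–Manita–Zamyatin formula for the velocity of an annihilation front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles and antiparticles, each with finitely many possible velocities, start on opposite half-lines, move towards each other, and annihilate in pairs. Malyshev, Manita and Zamyatin found the asymptotic velocity of the boundary between them by analysing a random walk in a high-dimensional orthant. We prove their theorem by estimating one sum of squares. The proof is deterministic and treats all parameter regimes at once. It needs only that each type of particle has an asymptotic density, and it covers the exceptional parameter values that were previously excluded.

## 1. The model and the theorem

There are $K\ge1$ types of $(+)$-particles and $L\ge1$ types of $(-)$-particles, with velocities
$$v_1^+<\dots<v_K^+<0<v_L^-<\dots<v_1^-$$
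and densities $\rho_k^+,\rho_i^-\in(0,\infty)$. The letter $j$ ranges over all $K+L$ types. We write $\sigma_j=\pm1$, $v_j$ and $\rho_j$ for the sign, velocity and density of type $j$.

The $n$-th particle of type $j$ starts at $\sigma_jS_j(n)$, where $0=S_j(0)<S_j(1)<S_j(2)<\cdots$. Our only assumption on these positions is
$$\lim_{n\to\infty}\frac{S_j(n)}{n}=\frac1{\rho_j}\qquad\text{for every } j.\tag{H}$$

Particles move at constant velocity, and those of equal sign do not interact. When two particles of opposite signs meet, both disappear; this is a *collision*. If more than two particles meet, as many opposite pairs as possible disappear, chosen arbitrarily.

Let $\beta(t)$ be the position of the last collision strictly before time $t$, with $\beta(t)=0$ if there is none. Let $N_j(t)$ be the number of particles of type $j$ annihilated during $[0,t]$.

A particle that can meet an opposite one by time $T$ must start within distance $(v_1^--v_1^+)T$ of the origin. By (H) there are $O(T)$ such particles. Hence the dynamics is well defined, collision by collision, and
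$$N_j(T)=O(T)\qquad(T\to\infty).\tag{1}$$

For $1\le l\le L$ and $1\le k\le K$, put
$$R(l,k)=\sum_{i\le l}\rho_i^-+\sum_{m\le k}\rho_m^+,\qquad 
V(l,k)=\frac{\sum_{i\le l}\rho_i^-v_i^-+\sum_{m\le k}\rho_m^+v_m^+}{R(l,k)},$$
and define
$$L_1=\max\{l:\ v_l^->V(l,K)\},\qquad K_1=\max\{k:\ v_k^+<V(L,k)\}.$$
Both sets contain $1$. We write $x_+=\max(x,0)$.

**Theorem.** *For every initial configuration satisfying* (H),
$$\lim_{t\to\infty}\frac{\beta(t)}t=W,\qquad\text{where } W=V(L_1,K_1).$$
*Moreover, $N_j(t)/t\to\rho_j\big(\sigma_j(W-v_j)\big)_+$ for every type $j$.*

In the model of Malyshev, Manita and Zamyatin [1], the gaps $S_j(n)-S_j(n-1)$ of type $j$ are i.i.d. with finite mean $1/\rho_j$. Then (H) holds almost surely by the strong law of large numbers. So the theorem contains their main result, [1, Theorem 1], with almost sure convergence.

## 2. Previous work and what is new

For $K=L=1$, the $n$-th particle meets the $n$-th antiparticle, and the front can be computed directly. Piasecki, Rey and Droz [2] studied such a front. Malyshev and Manita [3] treated one type on each side with random motion and non-constant densities.

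For general $K$ and $L$, the formula is due to [1], whose proof is the only one I know of. That proof assumes that all gaps are independent, with absolutely continuous laws depending only on the type. It also assumes a genericity condition: no density-weighted mean velocity of a set of types containing both signs equals a particle velocity.

The argument in [1] encodes the system as a Markov process in $\mathbb R_+^{KL}$. It classifies the ergodic faces of this orthant and computes the induced vector field. It then follows the resulting dynamical system from face to face and returns to the particles through a fluid limit.

The balance equation in Step 1 below also comes from [1]. It appears there as physical evidence, with the remark that a rigorous proof along these lines is not so easy. The obstacle is that the balance count presupposes a front of constant speed. For an irregular front, the number of slow particles annihilated depends on its whole history.

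**The new contribution is the direct estimate in Steps 2 and 3**, which removes this obstacle. It needs no Markov process, fluid limit, induction on types, or distinction between regimes. It also replaces the independence, absolute continuity and genericity assumptions by (H) alone. The auxiliary results of [1] on the orthant process are neither used nor reproved.

Two ideas behind the estimate deserve credit. Comparing two constrained motions through their squared distance is Tanaka's method for reflection in convex domains [4]. The quadratic form we use appears in [1, §5.1], where its positivity serves to check the drift of a linear Lyapunov function in the ergodic regime. The proof below invokes no result from either paper.

## 3. Proof

### Step 1. The formula solves the balance equation

Consider
$$G(w)=\sum_{k=1}^K\rho_k^+(w-v_k^+)_+-\sum_{i=1}^L\rho_i^-(v_i^--w)_+ .$$
This function is continuous and strictly increasing, and $G(v_1^+)<0<G(v_1^-)$. It therefore has a unique zero $W$, and $v_1^+<W<v_1^-$.

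We check that this zero is the number in the theorem. Substitution gives
$$G(v_l^-)=R(l,K)\big(v_l^--V(l,K)\big),\qquad G(v_k^+)=R(L,k)\big(v_k^+-V(L,k)\big).\tag{2}$$
So the inequalities defining $L_1$ and $K_1$ are equivalent to $v_l^->W$ and $v_k^+<W$, respectively. The nonzero terms of $G(W)$ are thus exactly those with $i\le L_1$ and $k\le K_1$. Hence
$$0=G(W)=R(L_1,K_1)\big(W-V(L_1,K_1)\big),$$
that is, $W=V(L_1,K_1)$.

Now put
$$c_j=\sigma_j(W-v_j),\qquad a_j=(c_j)_+,\qquad z_j(t)=\frac{N_j(t)}{\rho_j}-a_jt .$$
The fastest type of each sign has $a_j>0$, and the equation $G(W)=0$ reads
$$\sum_j\sigma_j\rho_ja_j=0.\tag{3}$$
We will show that $z_j(t)=o(t)$ for every $j$.

### Step 2. Two inequalities

Surviving particles of opposite signs never pass each other, so a collision involves only rightmost $(-)$-particles and leftmost $(+)$-particles. In particular, the particles of each type are annihilated one at a time, in the order of their indices.

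Let $Wt+b(t)$ be the position at time $t$ of the rightmost $(-)$-particle not annihilated strictly before $t$. This point weakly separates the two signs, and at a collision time it is the collision point. As long as the $n$-th particle of type $j$ is present, its distance from this point is
$$\sigma_j\big(\sigma_jS_j(n)+v_jt-Wt-b(t)\big)=S_j(n)-c_jt-\sigma_jb(t).\tag{4}$$
This is nonnegative for the first survivor, $n=N_j(t)+1$. It is zero for $n=N_j(t)$ if a particle of type $j$ is annihilated at time $t$.

Fix $T>0$ and let
$$\delta=\delta(T)=\max_j\ \max_{0\le n\le N_j(T)}\ \max_{m\in\{n,n+1\}}\Big|S_j(m)-\frac n{\rho_j}\Big| .$$
By (H), for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that each of these absolute values is at most $\varepsilon n+C_\varepsilon$. Together with (1), this gives $\delta(T)=o(T)$.

In the two statements following (4), replace $S_j(n)$ by $N_j(t)/\rho_j$, at a cost of at most $\delta$. For $0\le t\le T$ we obtain
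$$z_j(t)\ \ge\ \sigma_jb(t)-\delta\qquad\text{if } a_j>0,\tag{A}$$
$$z_j(t)\ \le\ \sigma_jb(t)+\delta\qquad\text{if a particle of type } j\text{ is annihilated at time } t.\tag{B}$$
Here (A) uses $a_j=c_j$ when $a_j>0$, and (B) uses $a_j\ge c_j$, which holds for every type.

### Step 3. The sum of squares

Define
$$E(t)=\frac12\sum_j\rho_j\,z_j(t)^2,\qquad\text{so that } E(0)=0 .$$
We bound its growth on $[0,T]$. The unknown $b(t)$ cancels both between collisions and at collisions.

*Between collisions*, $z_j'=-a_j$. By (A) and (3),
$$E'(t)=-\sum_j\rho_ja_jz_j(t)\ \le\ -b(t)\sum_j\sigma_j\rho_ja_j+\delta\sum_j\rho_ja_j\ =\ \delta\sum_j\rho_ja_j .$$

*At a collision time* $t$, an annihilated particle of type $j$ raises $z_j$ from $z_j(t)-1/\rho_j$ to $z_j(t)$. By (B), its contribution to the jump of $E$ is
$$\frac{\rho_j}2\Big[z_j(t)^2-\Big(z_j(t)-\frac1{\rho_j}\Big)^2\Big]=z_j(t)-\frac1{2\rho_j}\ \le\ \sigma_jb(t)+\delta .$$
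Particles disappear in pairs of opposite signs, so the terms $\sigma_jb(t)$ sum to zero. The jump of $E$ is therefore at most $\delta$ times the number of particles annihilated.

Adding the two kinds of contribution and using (1), we get
$$E(T)\ \le\ \delta(T)\sum_j\big(\rho_ja_jT+N_j(T)\big)=o(T^2).$$
Hence $z_j(T)=o(T)$ for every $j$. This is the assertion $N_j(T)/T\to\rho_ja_j$.

### Step 4. The boundary

Apply (A) at $t=T$ to the fastest type of each sign. This gives
$$|b(T)|\le\max_j|z_j(T)|+\delta(T)=o(T).$$

Let $\tau(t)$ be the time of the last collision strictly before $t$. For either fastest type, $N_j(t)/t$ has a positive limit. So for each $\varepsilon\in(0,1/2)$ and all large $t$, there is a collision in $\big((1-2\varepsilon)t,(1-\varepsilon)t\big]$. Thus $\tau(t)/t\to1$, and
$$\beta(t)=W\tau(t)+b(\tau(t))=Wt+o(t).\qquad\blacksquare$$

## 4. Two complements

The statements that accompany the main theorem in [1] follow at once.

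**The three regimes.** Write $V=V(L,K)$.

- If $v_K^+\le V\le v_L^-$, then $G(V)=0$, so $W=V$. When both inequalities are strict, $L_1=L$ and $K_1=K$.
- If $V<v_K^+$, then (2) gives $W<v_K^+<0$, so $L_1=L$ and $K_1<K$. From $x_+\ge x$ and $x_+\ge0$ we get $0=G(W)\ge R(L,k)\big(W-V(L,k)\big)$ for every $k$. Equality holds for $k=K_1$, and the inequality is strict for $k=K$. Hence $W=\min_kV(L,k)<V$.
- If $V>v_L^-$, then symmetrically $K_1=K$, $L_1<L$ and $W=\max_lV(l,K)>V$.

**The high-density limit.** Multiply all initial positions by $\varepsilon$, so that the densities become $\rho_j/\varepsilon$. The boundary is then $\varepsilon\beta(t/\varepsilon)$. By the theorem, this converges to $Wt$ as $\varepsilon\to0$, for every $t\ge0$.
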